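\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pst}{\mathrm{pst}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

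\title[A short proof of the $p$-adic monodromy theorem in families]{A short proof of the $p$-adic monodromy theorem over algebraic-affinoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending work of Berger--Colmez, Mikami proved that a de Rham $G_K$-equivariant vector bundle over the Fargues--Fontaine curve with coefficients in an algebraic-affinoid $\Qp$-algebra is potentially semistable.
We give a short proof of this theorem in its full generality.
We apply the classical monodromy theorem at a family of closed points, bound the resulting semistable periods uniformly, and interpolate them.
The argument needs neither the Tate--Sen method in families nor the monodromy theorem over large coefficient fields, and it treats reduced and non-reduced coefficients together.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background}
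Let $K/\Qp$ be a finite extension.
The classical \textit{$p$-adic monodromy theorem} says that de Rham representations of $G_K$ are potentially semistable.
Berger \cite{Ber02} deduced it from the theorem of Andr\'e, Kedlaya and Mebkhout on $p$-adic differential equations \cite{And02,Ked04,Meb02}.
It holds more generally for $G_K$-equivariant vector bundles over the Fargues--Fontaine curve $X_{\Cp}$ (\cite{Ber08,FF18}).

Berger--Colmez \cite{BC08} proved the theorem for families of representations over reduced affinoid algebras.
Bellovin \cite{Bel15} removed the reducedness assumption, and Liu \cite{Liu15} adapted the method to $(\varphi,\Gamma)$-modules.
With a view to the categorical $p$-adic Langlands correspondence, Mikami \cite{Mik24} introduced \textit{algebraic-affinoid} algebras, that is, finitely generated algebras $A$ over an affinoid $\Qp$-algebra $R$.
In \cite{Mik26} he proved the monodromy theorem over them.
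His proof has four parts.
\begin{enumerate}
\item Sen theory and filtered modules are developed over $A$, and used to show that de Rham periods lie in $B_{\dR}\otimes A$ with no $t$-adic completion.
\item For reduced $A=R[1/f]$, one embeds $A$ into a product of large discretely valued fields, as in \cite{BC08}. After a comparison with modules over the Robba ring, the theory of differential equations over these fields applies.
\item Semistability over $A$ follows from a pointwise criterion, which rests on a classification of the Galois-stable ideals of an imperfect period ring.
\item The general case follows by localization and induction on $\dim A$.
\end{enumerate}
Our purpose is to deduce the theorem directly from the case $A=\Qp$.

\subsection{Statement of the main result}
We reprove the following theorem of \cite{Mik26}.
The definitions are the ones used there, and are recalled in Definitions~\ref{def:dR} and~\ref{def:st}.

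\begin{theorem}[Theorem~\ref{thm:main}]
For every algebraic-affinoid $\Qp$-algebra $A$, a $G_K$-equivariant vector bundle $V$ over $X_{\Cp,A}$ is de Rham if and only if it is potentially semistable.
\end{theorem}

We have to show that the de Rham periods of $V$ and of its dual are semistable periods, after enlarging $K$.
There are three steps.

\subsubsection{Finiteness of periods}
Tate's theorem and the Artin--Rees lemma show that each de Rham period has coefficients in a finite $R$-submodule of $A$, which is a Banach space (Proposition~\ref{prop:finite}).

\subsubsection{Unramified points}
The norm of this Banach space can be computed by specializations $A\to A_y$, where $A_y$ has bounded dimension over a finite \emph{unramified} extension of $\Qp$ (Lemma~\ref{lem:points}).
The classical theorem applies to each fibre $V_y$.
Since the coefficient field is unramified, inertia acts on $D_{\pst}(V_y)$ through a group of bounded order.
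Hence one finite extension of $K$ makes all the $V_y$ semistable (Lemma~\ref{lem:uniform}).

\subsubsection{Interpolation}
The periods of $V_y$ are functions on an annulus.
By Frobenius and the three circles theorem, their size on the annulus is controlled by their size on one circle, uniformly in $y$ (Proposition~\ref{prop:growth}).
A form of Vitali's theorem then shows that the periods of $V$ itself converge on a smaller annulus (Corollary~\ref{cor:interpolation}).

\medskip
From $p$-adic Hodge theory we use only the classical monodromy theorem (Theorem~\ref{thm:classical}) and the basic facts (P1)--(P4) of \S\ref{ss:rings}.
From \cite{Mik24,Mik26} we take only definitions.

\begin{remark}
Several ingredients have antecedents.
The plan of showing that de Rham periods are semistable by testing them on points that compute the norm is due to Berger--Colmez, who use the Shilov boundary.
Proposition~\ref{prop:finite} is essentially Mikami's theorem that de Rham bundles are strongly de Rham \cite[\S2.2]{Mik26}.
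His proof also uses a Galois-stable finite submodule and the Artin--Rees lemma.
The use of primary decomposition and Noether normalization in Lemma~\ref{lem:points} follows \cite[\S2.1]{Bel15}.
Lemma~\ref{lem:uniform} combines a character argument of Blichfeldt and Schur (see \cite{Ser07}) with Grothendieck's argument for tame inertia \cite[Appendix]{ST68}; see \cite{Ume14} for similar bounds.
Lemma~\ref{lem:log} refines Fontaine's proof that $\log[p^\flat]$ is transcendental \cite[\S4.3]{Fon94}.
Finally, Kisin \cite{Kis03} interpolated crystalline periods by controlling Frobenius eigenvectors through their images in $B_{\dR}^+/t^n$.
Our third step is in the same spirit, although here no Frobenius eigenvalue is given on the family.
\end{remark}

\subsection{Outline of the paper}
Section 1 proves the interpolation result, which concerns period rings only.
Section 2 proves the finiteness of de Rham periods.
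Section 3 studies the fibres $V_y$ and concludes.

\subsection{Convention}
\begin{itemize}
\item Norms are non-archimedean, and unadorned tensor products are over $\Qp$.
A seminorm on $H$ and a norm on $M$ induce a tensor product seminorm on $H\hotimes M$, which we denote by the same symbol as that on $H$.
\item A Banach space $M$ whose norm takes values in $|\Qp|$ has an orthonormal basis, and every Banach norm is equivalent to such a norm (\cite[\S10]{Sch02}).
Then $H\hotimes M$ is a space of null families in $H$ with the supremum norm.
Thus exactness, injectivity, computations of invariants and estimates pass from $H$ to $H\hotimes M$ coefficientwise.
\item A finite module over a noetherian Banach algebra carries its canonical Banach topology, for which all submodules are closed (\cite[3.7.3]{BGR84}).
\end{itemize}

\subsection{Notation}
\begin{itemize}
\item $K_0$ is the maximal unramified subfield of $K$, $q=p^f$ is the order of the residue field, and $\Ical_K\subset G_K$ is the inertia group.
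We fix a uniformizer $\pi$ of $K$ and $\pi^\flat=(\pi,\pi^{1/p},\ldots)\in\Cp^\flat$.
\item $J$ denotes a closed interval in $(0,\infty)$ with rational endpoints, and $\Bt^J$ is the ring of functions on the corresponding annulus of $Y_{\Cp}$.
As in \cite{Mik26}, the distinguished point $x_\infty$ has radius $1$, and Frobenius is an isomorphism $\varphi\colon\Bt^J\to\Bt^{p^{-1}J}$.
Fontaine's element $t\in\Bt^J$ satisfies $\varphi(t)=pt$.
\item $R$ is an affinoid $\Qp$-algebra and $A$ is a finitely generated $R$-algebra.
None of the notions below depends on a ring $A^+$, so we omit it.
\end{itemize}

\section{Period rings}

\subsection{Definitions and basic properties of period rings}\label{ss:rings}
We put $B^J=K\otimes_{K_0}\Bt^J$, $\phi=1\otimes\varphi^f$ and $w=1-[\pi^\flat]/\pi$.
We use the following standard facts.
For (P1)--(P3) see \cite[Chapters 1 and 2]{FF18} and \cite[\S2]{Ber02}, and for (P4) see \cite[\S3.3]{Tat67}.
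\begin{enumerate}
\item[(P1)] The ring $B^J$ is the completion of $W_{\mathcal{O}_K}(\mathcal{O}_{\Cp^\flat})[1/\pi,1/[\pi^\flat]]$ for $|\cdot|_J=\max_{r\in J}|\cdot|_r$, where
$$\Bigl|\sum_n[a_n]\pi^n\Bigr|_r=\max_n|a_n^\sharp|^r|\pi|^n.$$
Each $|\cdot|_r$ is a multiplicative norm on $B^J$, and $|\phi(x)|_{r/q}=|x|_r$.
For $x\neq0$, the function $r\mapsto\log|x|_r$ is continuous and convex.
We have $|w|_r=\max(1,|\pi|^{r-1})$.
\item[(P2)] The ring $B^J$ is a principal ideal domain.
If $1\in J$, then $w$ generates the kernel of $\theta\colon B^J\to\Cp$, we have $|\theta(x)|\leq|x|_1$, and the natural injection $\iota\colon B^J\to B_{\dR}^+$ induces topological isomorphisms $B^J/w^n\cong B_{\dR}^+/t^n$.
\item[(P3)] The zeros of $t$ on $Y_{\Cp}$ are the Frobenius translates of $x_\infty$, and they are simple.
\item[(P4)] We have $\Cp^{G_K}=K$, and $\Cp(s)^{G_K}=0$ for $s\neq0$.
\end{enumerate}

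The logarithmic period ring $\Bt^J[\log[p^\flat]]$ is the polynomial ring $\Bt^J[u]$ in $u=\log[\pi^\flat]$.
We have $\varphi(u)=pu$, and $g(u)-u\in\mathbb{Z}_pt$ for $g\in G_K$.
If $1\in J$, then $\iota$ extends to a $G_K$-equivariant homomorphism
$$\iota\colon B^J[u]\to B_{\dR}^+;\quad u\mapsto\log(1-w)=-\sum_{n\geq1}w^n/n.$$
For $x\in B_{\dR}^+$, let $\|x\|_n$ be the quotient norm of its image in $B^{[1,1]}/w^{n+1}$.
These seminorms increase with $n$ and define the topology of $B_{\dR}^+$.

\begin{lemma}\label{lem:gauss}
For $0<\rho<1$, the formula $\nu_\rho(x)=\sup_n\|\iota(x)\|_n\rho^n$ defines a multiplicative seminorm on $B^{[1,1]}[u]$.
It is at most $|\cdot|_1$ on $B^{[1,1]}$, and $\nu_\rho(u)\to\infty$ as $\rho\to1$.
\end{lemma}
\begin{proof}
The set $\Sigma=\{a\in B^{[1,1]}:|a|_1=|\theta(a)|\}$ is stable under products and contains $\Qp$ and all Teichm\"uller elements.
Hence every $x\in B_{\dR}^+$ has an expansion $\sum a_nw^n$ with $a_n\in\Sigma$.
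We claim that, for any such expansion,
$$\|x\|_n=\max_{i\leq n}|a_i|_1.$$
The inequality $\leq$ holds because $|w|_1=1$.
Conversely, let $z\in B^{[1,1]}$ be congruent to $x$ modulo $w^{n+1}$.
Then $|a_0|_1=|\theta(z)|\leq|z|_1$, so $(z-a_0)/w\in B^{[1,1]}$ has norm at most $|z|_1$.
Repeating this gives $|a_i|_1\leq|z|_1$ for all $i\leq n$, which proves the claim.

Thus $\nu_\rho(x)=\sup_k|a_k|_1\rho^k$ if $\iota(x)=\sum a_kw^k$.
In particular $\nu_\rho(u)=\max_n\rho^n/|n|$, which tends to $\infty$ as $\rho\to1$.
If $\iota(x')=\sum b_lw^l$, then $\iota(xx')=\sum a_kb_lw^{k+l}$, so $\nu_\rho$ is submultiplicative.
It is therefore finite on $B^{[1,1]}[u]$ for every $\rho<1$, and so the suprema are attained.
Suppose that $\iota(x),\iota(x')\neq0$, and let $i$ and $j$ be the least indices attaining $\nu_\rho(x)$ and $\nu_\rho(x')$.
Every other pair $(k,l)$ with $k+l\leq i+j$ has $|a_kb_l|_1<|a_ib_j|_1$.
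Hence $\|\iota(xx')\|_{i+j}=|a_ib_j|_1$, which proves multiplicativity.
\end{proof}

\begin{lemma}\label{lem:log}
Let $x_j=\sum_{i=0}^kx_{j,i}u^i$ be a sequence in $B^{[1,1]}[u]$ with $|x_{j,i}|_1\leq1$.
If $\iota(x_j)\to0$, then $\iota(x_{j,i})\to0$ for each $i$.
In particular, $\iota$ is injective on $B^J[u]$ whenever $1\in J$.
\end{lemma}
\begin{proof}
The sequence $\nu_\rho(x_j)$ is bounded for every $\rho<1$, and $\|\iota(x_j)\|_n\to0$ for every $n$.
Hence $\nu_\rho(x_j)\to0$ for every $\rho<1$.
For $\rho$ close to $1$, we have
$$\nu_{1/2}(x_{j,k})\,\nu_\rho(u)^k\leq\nu_\rho(x_{j,k}u^k)\leq\max\bigl(\nu_\rho(x_j),\nu_\rho(u)^{k-1}\bigr).$$
Thus $\limsup_j\nu_{1/2}(x_{j,k})\leq\nu_\rho(u)^{-1}$.
Letting $\rho\to1$ gives $\iota(x_{j,k})\to0$, and we conclude by induction on $k$.
For the last assertion, take a constant sequence.
\end{proof}

\subsection{Interpolation of periods}
In this subsection we assume $q>p$, so that $I_0=[p^{-1},1]$ lies in the interior of $I=[q^{-1},q]$.
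We fix $d\geq1$ and put $H^J=\bigoplus_{i<d}B^Ju^i$.
We extend $|\cdot|_r$ and $|\cdot|_J$ to $H^J$ by taking the maximum over the coefficients.
A maximum of convex functions is convex, so (P1) gives the three circles inequality
\begin{equation}\label{eq:three}
|x|_1^{q+1}\leq|x|_{1/q}^q\,|x|_q
\end{equation}
for $x$ in $H^I$ or in a finite direct sum of copies of $H^I$.

\begin{proposition}\label{prop:vitali}
For every $\epsilon>0$, there is an integer $n\geq1$ such that
$$|x|_{I_0}\leq\max\bigl(n\|\iota(x)\|_n,\ \epsilon|x|_I\bigr)\quad\text{for all }x\in H^I.$$
\end{proposition}
\begin{proof}
Otherwise, after scaling by powers of $p$, we find $x_n\in H^I$ with $|x_n|_I\leq1$, $\|\iota(x_n)\|_n\leq1/n$ and $|x_n|_{I_0}\geq\epsilon/p$.
By Lemma~\ref{lem:log}, it is therefore enough to show that a sequence $b_j\in B^I$ with $|b_j|_I\leq1$ and $\iota(b_j)\to0$ satisfies $|b_j|_{I_0}\to0$.

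Fix $m\geq1$.
By (P2), we can write $b_j=e_j+w^mc_j$ in $B^I$ with $|e_j|_I\to0$.
For large $j$ we have $|w^mc_j|_I\leq1$, so $|c_j|_q\leq1$ and $|c_j|_{1/q}\leq|w|_{1/q}^{-m}$.
Applying \eqref{eq:three} to $c_j$, we get
$$\limsup_j|b_j|_1\leq|w|_{1/q}^{-mq/(q+1)}.$$
Since $|w|_{1/q}>1$ and $m$ is arbitrary, $|b_j|_1\to0$.
As $|b_j|_{1/q}\leq1$ and $q>p$, convexity gives $|b_j|_{I_0}\to0$.
\end{proof}

\begin{corollary}\label{cor:interpolation}
Let $M$ be a Banach space.
Let $M\to M_y$, $a\mapsto a_y$, be a family of linear maps to finite-dimensional spaces with $|\Qp|$-valued norms, such that $|a|=\sup_y|a_y|$.
Let $x\in\varprojlim_m((B_{\dR}^+/t^m)\hotimes M)$.
Assume that there is a constant $C>0$ such that, for every $y$, the image $x_y$ of $x$ in $B_{\dR}^+\otimes M_y$ has the form
$$x_y=\iota(z_y),\qquad z_y\in H^I\otimes M_y,\qquad|z_y|_I\leq C|z_y|_1.$$
Then $x\in\iota(H^{I_0}\hotimes M)$.
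\end{corollary}
\begin{proof}
First, for any Banach space $H$ and any $\xi\in H\hotimes M$, we have
\begin{equation}\label{eq:sup}
|\xi|=\sup_y|\xi_y|.
\end{equation}
Indeed, by density we may assume that $\xi$ is a finite sum $\sum h_i\otimes a_i$.
We may take the $h_i$ orthogonal, and then $|\xi|=\max_i|h_i||a_i|$, and likewise for $\xi_y$.

Apply Proposition~\ref{prop:vitali} with some $\epsilon<1/C$.
We get
$$|z_y|_I\leq C|z_y|_{I_0}\leq\max\bigl(Cn\|x_y\|_n,\ C\epsilon|z_y|_I\bigr),$$
and hence $|z_y|_I\leq Cn\|x\|_n$ for all $y$.
Choose $C'>Cn\|x\|_n$.

For each $m$, give $B_{\dR}^+/t^m$ the quotient norm from $H^I$.
By \eqref{eq:sup}, the image of $x$ in $(B_{\dR}^+/t^m)\hotimes M$ has norm less than $C'$.
So it lifts to an element $z^{(m)}\in H^I\hotimes M$ with $|z^{(m)}|_I\leq C'$.
Now let $\epsilon>0$ be arbitrary.
Proposition~\ref{prop:vitali} gives $|z^{(m)}-z^{(m')}|_{I_0}\leq\epsilon C'$ for all large $m,m'$.
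Thus $z^{(m)}$ converges in $H^{I_0}\hotimes M$, and its limit maps to $x$.
\end{proof}

\section{De Rham representations}

\subsection{Definitions and basic properties of de Rham representations}
For a Banach space $H$ and an $R$-module $M$, we put
$$H_M=(H\hotimes R)\otimes_RM=\varinjlim_{M'}H\hotimes M',$$
where $M'$ runs over the finite $R$-submodules of $M$.
This is exact in $H$ and in $M$.
We also put
$$B_{\dR,M}^+=\varprojlim_n(B_{\dR}^+/t^n)_M,\qquad B_{\dR,M}=B_{\dR,M}^+[1/t].$$
The module $B_{\dR,M}^+$ is exact in $M$, $t$-torsion free and $t$-adically complete, and $B_{\dR,M}^+/t^n=(B_{\dR}^+/t^n)_M$.
In particular,
\begin{equation}\label{eq:saturated}
B_{\dR,M'}\cap B_{\dR,M}^+=B_{\dR,M'}^+\quad\text{for }M'\subset M.
\end{equation}
The ring $B_{\dR,R}^+$ is noetherian because $\Cp\hotimes R$ is, and $B_{\dR,M}^+$ is finite over it when $M$ is finite over $R$.

Read in condensed modules, the same formulas give the condensed rings $\Bt^J_A$ and $B_{\dR,A}$ of \cite{Mik26}, since the solid tensor product of Banach spaces is the completed one (\cite[Lemma 3.13]{RJRC22}).
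Finite projective modules over a condensed ring are the same as those over its underlying ring.
The only argument in which the condensed structure plays a role is the proof of Lemma~\ref{lem:dual basis}.
By (P4), we have $B_{\dR,A}^{G_K}=K\otimes A$.

\begin{definition}\label{def:dR}
A \textit{$G_K$-equivariant vector bundle} $V$ over $X_{\Cp,A}$ consists of finite projective $\Bt^J_A$-modules $V^J$, compatible with restriction in $J$, together with semilinear isomorphisms $\varphi\colon V^J\to V^{p^{-1}J}$ and a continuous semilinear $G_K$-action commuting with them.
We put $V_{\dR}^+=V^{[1,1]}\otimes_{\Bt^{[1,1]}_A}B_{\dR,A}^+$, $V_{\dR}=V_{\dR}^+[1/t]$ and $D_{\dR}(V)=V_{\dR}^{G_K}$.
The bundle $V$ is \textit{de Rham} if
$$D_{\dR}(V)\otimes_{K\otimes A}B_{\dR,A}\to V_{\dR}$$
is an isomorphism of solid modules.
\end{definition}

Continuity is meant in the condensed sense.
If $V^J$ is written as a direct summand of $(\Bt^J_A)^\ell$, it implies that each orbit lies in $(\Bt^J_M)^\ell$ for some finite $R$-submodule $M\subset A$, because $G_K$ is profinite.

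\begin{definition}
Let $B$ be a ring with a $G_K$-action, and let $P$ be a finite projective $B$-module with a semilinear action.
An \textit{invariant dual basis} of $P$ is a finite family of $G_K$-invariant elements $\delta_i\in P$, $\delta_i^*\in P^*$ such that $x=\sum_i\delta_i^*(x)\delta_i$ for all $x\in P$.
\end{definition}

Such a family exists exactly when $P$ is an equivariant direct summand of some $B^m$.
This property is preserved by duality and by base change.

\begin{lemma}\label{lem:dual basis}
The following conditions on $V$ are equivalent.
\begin{enumerate}
\item $V$ is de Rham.
\item There is an equivariant isomorphism $V_{\dR}\cong D\otimes_{K\otimes A}B_{\dR,A}$ for some solid $K\otimes A$-module $D$ with trivial action.
\item $V_{\dR}$ has an invariant dual basis.
\end{enumerate}
For a finite extension $L/K$, they hold for $G_K$ if and only if they hold for $G_L$.
\end{lemma}
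\begin{proof}
We have (3)$\Rightarrow$(1) by passing to direct summands, and (1)$\Rightarrow$(2) is trivial.
Assume (2).

We first check that the set $D(\ast)$ of elements of $D$ spans $V_{\dR}$ as an ordinary module.
Let $Q$ be the image of $V_{\dR}^+$ in the quotient of $V_{\dR}$ by this span.
It is a finite $t$-torsion free $B_{\dR,A}^+$-module.
We make $Q/t^n$ a solid $B_{\dR,A}^+$-module by writing it as the union of its finite submodules over the noetherian Banach algebra $(B_{\dR}^+/t^n)\hotimes R$.
The solid module $\widehat{Q}=\varprojlim_nQ/t^n$ is $t$-torsion free.
A section of $\widehat{Q}[1/t]$ over a profinite set is zero if it is zero at each point, since this holds for Banach spaces and passes to filtered unions and to limits.
Hence the natural map $V_{\dR}\to\widehat{Q}[1/t]$, which kills $D(\ast)$, kills $D$.
By (2) it is zero.
Thus $Q=tQ$, and $Q=0$ by Nakayama's lemma.

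As $V_{\dR}$ is projective, there are now $\delta_i\in D(\ast)$ and $\mu_i\in V_{\dR}^*$ with $x=\sum_i\mu_i(x)\delta_i$ for all $x$.
By the Hahn--Banach theorem, there is a $K$-linear form $\lambda$ on $B_{\dR}/tB_{\dR}^+$ with $\lambda(1)=1$ which is continuous on each $t^{-h}B_{\dR}^+/tB_{\dR}^+$.
It induces a $K\otimes A$-linear retraction $\lambda\colon B_{\dR,A}\to K\otimes A$.
Applying $1\otimes\lambda\colon V_{\dR}\to D$, we get $x=\sum_i\lambda(\mu_i(x))\delta_i$ for $x\in D(\ast)$.
So (3) holds, with $\delta_i^*$ the $B_{\dR,A}$-linear extension of $\lambda\circ\mu_i|_D$.

Condition (3) passes to open subgroups, so for the last assertion we may assume that $L/K$ is Galois.
If the conditions hold for $G_L$, then Galois descent for the finite projective $L\otimes A$-module $V_{\dR}^{G_L}$ gives (2) for $G_K$.
\end{proof}

\subsection{Finiteness of de Rham periods}

\begin{proposition}\label{prop:finite}
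Let $V$ be de Rham, and let $(\delta_i,\delta_i^*)_{1\leq i\leq m}$ be an invariant dual basis of $V_{\dR}$.
For every $v\in V^{[1,1]}$, there is a finite $R$-submodule $M\subset A^m$ such that $(\delta_i^*(v))_i\in B_{\dR,M}$.
\end{proposition}
\begin{proof}
Write $V^{[1,1]}$ as a direct summand of $(\Bt^{[1,1]}_A)^\ell$, and choose a finite $R$-submodule $M_0\subset A^\ell$ with $G_Kv\subset B_{\dR,M_0}$.
Let $\delta^*=(\delta_i^*)_i\colon V_{\dR}\to B_{\dR,A^m}$, and consider the $G_K$-stable $B_{\dR,R}^+$-module
$$W=\{x\in V_{\dR}: G_Kx\subset B_{\dR,M_0},\ \delta^*(x)\in B_{\dR,A^m}^+\}.$$
It contains $t^kv$ for large $k$.
Choose $h$ with $t^h\delta_i\in V_{\dR}^+$ for all $i$.
Then $W\subset t^{-h}B_{\dR,M_0}^+$ by \eqref{eq:saturated}, so $W$ is finitely generated.
If $x\in W$ and $t$ divides $\delta^*(x)$, then $x/t\in W$.
Hence $\delta^*$ embeds $\overline{W}=W/tW$ into $\Cp\hotimes M$ for some finite $R$-submodule $M\subset A^m$.
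It is enough to show that $\delta^*\colon W\to B_{\dR,A^m/M}^+$ is zero.

Suppose not, and let $t^s$ be the largest power of $t$ dividing its image.
Then $s\geq1$, and we obtain a non-zero equivariant $\Cp\hotimes R$-linear map
$$\alpha\colon\overline{W}\to\Cp(s)\hotimes M'$$
for some finite $R$-submodule $M'\subset A^m/M$.
By Krull's intersection theorem for $M'$, there are a maximal ideal $\mfrak\subset R$ and an integer $k$ such that the induced map $\overline{\alpha}\colon\overline{W}\to\Cp(s)\otimes M'/\mfrak^kM'$ is non-zero.
By the Artin--Rees lemma, $\overline{W}\cap\mfrak^l(\Cp\hotimes M)\subset\mfrak^k\overline{W}$ for some $l$.
So $\overline{\alpha}$ factors through the image of $\overline{W}$ in $\Cp\otimes M/\mfrak^lM\cong\Cp^a$.
A $G_K$-stable subspace of $\Cp^a$ is spanned by invariant vectors, namely by its reduced echelon basis.
Therefore $\overline{\alpha}=0$ by (P4), a contradiction.
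\end{proof}

\section{Semistable representations and the $p$-adic monodromy theorem}

\subsection{Definition of semistable representations and the classical theorem}
Let $1\in J$.
By Lemma~\ref{lem:log}, applied coefficientwise, the equivariant map
\begin{equation}\label{eq:injective}
\iota\colon K\otimes_{K_0}\Bt^J_A[u,1/t]\to B_{\dR,A}
\end{equation}
is injective.
In particular $\Bt^J_A[u,1/t]^{G_K}=K_0\otimes A$.
Recall that $I_0=[p^{-1},1]$.

\begin{definition}\label{def:st}
A $G_K$-equivariant vector bundle $V$ over $X_{\Cp,A}$ is \textit{semistable} if
$$V^{I_0}[u,1/t]^{G_K}\otimes_{K_0\otimes A}\Bt^{I_0}_A[u,1/t]\to V^{I_0}[u,1/t]$$
is an isomorphism of solid modules.
It is \textit{potentially semistable} if this holds after replacing $K$ by a finite extension.
\end{definition}

The following is the classical monodromy theorem, with coefficients in $\Qp$.
See \cite[\S10.6]{FF18}, or \cite[\S2.3]{Ber08} in the language of $B$-pairs.
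The various descriptions of equivariant bundles are compared in \cite[Theorems 6.3.12 and 9.5.8]{KL15}.

\begin{theorem}\label{thm:classical}
Let $W$ be a de Rham $G_K$-equivariant vector bundle over $X_{\Cp}$.
There is a $\Qp^{\unr}$-vector space $D_{\pst}(W)$ of dimension $\rk W$, with a semilinear bijection $\varphi$ and a commuting semilinear $G_K$-action with open stabilizers, and there are isomorphisms
$$W^J[u,1/t]\cong D_{\pst}(W)\otimes_{\Qp^{\unr}}\Bt^J[u,1/t]$$
compatible with restriction, $\varphi$ and $G_K$.
These data are functorial in $W$.
\end{theorem}

Suppose that $\Ical_K$ acts trivially on $D_{\pst}(W)$.
By Galois descent, $D_{\st}(W)=D_{\pst}(W)^{G_K}$ is then a $K_0$-form of $D_{\pst}(W)$.
Hence $D_{\st}(W)=W^J[u,1/t]^{G_K}$ whenever $1\in J$, and $\iota$ identifies $K\otimes_{K_0}D_{\st}(W)$ with $D_{\dR}(W)$.

\subsection{Unramified points}

\begin{lemma}\label{lem:uniform}
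For every $d$, there is a finite extension $L/K$ with the following property.
Let $W$ be a de Rham $G_K$-equivariant vector bundle over $X_{\Cp}$ with an action of a finite unramified extension $E/\Qp$, such that $\rk W\leq d[E:\Qp]$.
Then $\Ical_L$ acts trivially on $D_{\pst}(W)$.
\end{lemma}
\begin{proof}
The group $\Ical_K$ acts linearly on $D=D_{\pst}(W)$, with finite image $\Delta$.
Let $\sigma\in G_K$ lift the $q$-power Frobenius.
Then $\sigma$ and $\Ker(\Ical_K\to\Delta)$ topologically generate a subgroup of $G_K$ of index $\#\Delta$, whose inertia subgroup is this kernel.
Since $K$ has only finitely many extensions of bounded degree, it suffices to bound $\#\Delta$.

Decompose $D=\bigoplus_\tau D_\tau$ according to the embeddings $\tau\colon E\to\Qp^{\unr}$.
The map $\varphi$ permutes the summands transitively and commutes with $\Delta$.
So $\Delta$ acts faithfully on any one summand $D_\tau$, which has dimension $e\leq d$.

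Let $P\subset\Delta$ be the image of wild inertia, and let $\chi$ be its character on $D_\tau$.
The values of $\chi$ lie in $\mathbb{Z}[\mu_{p^\infty}]\cap\Qp^{\unr}=\mathbb{Z}$.
Hence the virtual character $\prod_{j=-e}^{e-1}(\chi-j)$ takes the value $(2e)!$ at the identity and vanishes elsewhere.
Its inner product with the trivial character is an integer, so $\#P$ divides $(2e)!$.

By the Schur--Zassenhaus theorem, $\Delta=P\rtimes\langle g\rangle$ for some $g$, and all complements of $P$ are conjugate.
The linear automorphism $\sigma\varphi^{-f}$ of $D_\tau$ normalizes $\Delta$ and induces the $q$-th power map on $\Delta/P$.
Hence $g$ is conjugate to $g^q$ in $GL(D_\tau)$.
Thus the $q$-th power map permutes the eigenvalues of $g$, and the order of $g$ divides $q^{e!}-1$.
\end{proof}

\begin{lemma}\label{lem:points}
There is a family of $\Qp$-algebra homomorphisms $A\to A_y$, $a\mapsto a_y$, with the following properties.
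\begin{enumerate}
\item Each $A_y$ is a commutative algebra over a finite unramified extension $E_y/\Qp$, and $\dim_{E_y}A_y$ is bounded independently of $y$.
It carries a submultiplicative $E_y$-norm with values in $|\Qp|$.
\item The formula $|a|=\sup_y|a_y|$ defines a norm on $A$, which induces the Banach topology on each finite $R$-submodule.
\end{enumerate}
\end{lemma}
\begin{proof}
By primary decomposition, $A$ embeds into a finite product of quotients in which every zero divisor is nilpotent.
Injections of finite $R$-modules are closed embeddings, so we may assume that $A$ is such a quotient.
By Noether normalization, the image of $R$ in $A$ is finite over a Tate algebra $T=\Qp\langle X_1,\ldots,X_k\rangle\subset A$.
Choose a maximal family $Z_1,\ldots,Z_l\in A$ that is algebraically independent over $T$, and put $S=T[Z_1,\ldots,Z_l]$ and $F=\Frac S$.

A non-zero element of $S$ is not nilpotent, so it is not a zero divisor in $A$.
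Thus $A$ embeds into $A\otimes_SF$.
This $F$-algebra is finitely generated and algebraic, hence of finite dimension $s$.
Since $A$ is finitely generated over $S$, the regular representation gives an embedding of $S$-algebras
$$A\hookrightarrow\Mat_s(S[1/g])$$
for some $g\in S$ of Gauss norm $1$.
Let $y$ run over the points of $(\mathbb{Z}_p^{\unr})^{k+l}$ with $|g(y)|=1$, and put $E_y=\Qp(y)$.
Let $A_y\subset\Mat_s(E_y)$ be the $E_y$-algebra generated by the image of $A$ under evaluation at $y$, normed by the maximum of the entries.
Then (1) holds.

A non-zero polynomial over $\mathbb{F}_p$ does not vanish identically on $\overline{\mathbb{F}}_p^{\,k+l}$.
Hence $\sup_y|a_y|$ is the maximum of the Gauss norms of the entries of $a$.
A finite $R$-submodule of $A$ is contained, for large $n$, in the finite free $T$-module $\bigoplus_{|\beta|\leq n}\Mat_s(T)\,g^{-n}Z^\beta$.
It is closed there, and the Gauss norm defines the Banach topology of this free module.
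This proves (2).
\end{proof}

We fix such a family.
For a de Rham bundle $V$ over $X_{\Cp,A}$, we regard $V_y=V\otimes_AA_y$ as a $G_K$-equivariant vector bundle over $X_{\Cp}$ with an action of $E_y$.
The ratio $\rk V_y/[E_y:\Qp]$ is bounded.
An invariant dual basis of $V_{\dR}$ specializes to one over $B_{\dR}\otimes A_y$.
Hence $V_y$ is de Rham, and $D_{\dR}(V_y)$ is spanned over $K\otimes A_y$ by the image of $D_{\dR}(V)$.
The same holds for the dual $V^*$.
By Lemma~\ref{lem:uniform}, the following condition is satisfied after a finite extension of $K$:
\begin{enumerate}
\item[$(\ast)$] We have $q>p$, and $\Ical_K$ acts trivially on $D_{\pst}(V_y)$ and $D_{\pst}((V^*)_y)$ for all $y$.
\end{enumerate}

\subsection{A uniform bound for semistable periods}\label{ss:bound}
Let $V$ be a de Rham bundle satisfying $(\ast)$, and put $I=[q^{-1},q]$.
The spaces $D_y=K\otimes_{K_0}D_{\st}(V_y)$ carry an $E_y$-linear automorphism $\phi$.
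We choose $d$ with $\dim_{E_y}D_y\leq d$ for all $y$, and define $H^J$ using this $d$.
We also choose $h$ with $t^hD_{\dR}(V)\subset V_{\dR}^+$, which is possible by Lemma~\ref{lem:dual basis}.
Finally, we write $V^I$ as a direct summand of $(\Bt^I_A)^\ell$, so that $D_y\subset B^I[u,1/t]\otimes A_y^\ell$.

\begin{proposition}\label{prop:growth}
We have $t^hD_y\subset H^I\otimes A_y^\ell$.
There is a constant $C$, independent of $y$, such that $|z|_I\leq C|z|_1$ for all $z\in t^hD_y$.
\end{proposition}
\begin{proof}
Let $x=\sum x_iu^i\in D_{\st}(V_y)$.
The derivatives of $x$ with respect to $u$ also lie in $D_{\st}(V_y)$, because differentiation commutes with $G_K$.
The non-zero ones are linearly independent over $E_y$, so $x$ has degree less than $d$.
By Taylor's formula, each $x_i$ is a $\mathbb{Q}[u]$-linear combination of these derivatives, and $\iota$ maps the derivatives into $D_{\dR}(V_y)\subset t^{-h}(V_y)_{\dR}^+$.
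So $x_i$ has a pole of order at most $h$ at $x_\infty$.
Applying this to $\varphi^k(x)$ for $k\in\mathbb{Z}$, we get the same bound at every Frobenius translate of $x_\infty$.
The first assertion now follows from (P2) and (P3).

For $r\in I$, define an $E_y$-norm on $D_y$ by $N_r(x)=|t^hx|_r$.
In coordinates, the map $\varphi^f\colon V^{[1,q]}\to V^{[q^{-1},1]}$ and its inverse are given by Frobenius and its inverse, followed by fixed matrices.
The specializations of these matrices are bounded independently of $y$, by Lemma~\ref{lem:points}.
Since $\phi(t)=qt$ and $\phi(u)=qu$, (P1) gives a constant $C_1$, independent of $y$, such that
\begin{equation}\label{eq:frobenius}
C_1^{-1}N_r(x)\leq N_{r/q}(\phi x)\leq C_1N_r(x)\qquad(x\in D_y,\ 1\leq r\leq q).
\end{equation}
By convexity, it follows that
$$|t^hx|_I=\max\bigl(N_q(x),N_{1/q}(x)\bigr)\leq C_1\max\bigl(N_1(\phi x),N_1(\phi^{-1}x)\bigr).$$
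It remains to bound the operator norms of $\phi$ and $\phi^{-1}$ on $(D_y,N_1)$ independently of $y$.
We may assume $D_y\neq0$.

Let $c$ be the operator norm of $\phi$.
For $x\neq0$ and $x'=\phi x$, the inequalities \eqref{eq:frobenius} and \eqref{eq:three} give
$$\left(\frac{N_1(x')}{C_1N_1(x)}\right)^q\leq\left(\frac{N_1(x')}{N_{1/q}(x')}\right)^q\leq\frac{N_q(x')}{N_1(x')}\leq C_1\frac{N_1(\phi x')}{N_1(x')}\leq C_1c.$$
Taking the supremum over $x$, we get $c^{q-1}\leq C_1^{q+1}$.

The same argument bounds $\phi$ on $D_y'=K\otimes_{K_0}D_{\st}((V^*)_y)$.
So its characteristic polynomial $X^e+a_1X^{e-1}+\cdots+a_e\in E_y[X]$ on $D_y'$ has bounded degree and bounded coefficients.
The pairing $D_y\times D_y'\to K\otimes A_y$ satisfies $\langle\phi^{-1}x,x^*\rangle=\langle x,\phi x^*\rangle$.
It is non-degenerate, because $D_y$ and $D_y'$ span dual projective modules over $B^I[u,1/t]\otimes A_y$.
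Hence this polynomial kills $\phi^{-1}$ on $D_y$.
Therefore
$$\phi^{-1}=-(a_1+a_2\phi+\cdots+a_e\phi^{e-1})$$
is bounded on $D_y$ as well.
\end{proof}

\subsection{The $p$-adic monodromy theorem}

\begin{theorem}\label{thm:main}
For every algebraic-affinoid $\Qp$-algebra $A$, a $G_K$-equivariant vector bundle $V$ over $X_{\Cp,A}$ is de Rham if and only if it is potentially semistable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:dual basis}, we are free to enlarge $K$.
If $V$ is semistable, then base change along \eqref{eq:injective} gives condition (2) of that lemma, so $V$ is de Rham.

Conversely, let $V$ be de Rham.
We enlarge $K$ so that $(\ast)$ holds, and use the notation of \S\ref{ss:bound}.
Let $(\delta_i,\delta_i^*)_i$ be an invariant dual basis of $V_{\dR}$.
Apply Proposition~\ref{prop:finite} to $V^*$ and to the $\ell$ coordinate forms on $V^{[1,1]}$.
Together with \eqref{eq:saturated}, it gives a finite $R$-submodule $M\subset A^\ell$ such that $t^h\delta_i\in B_{\dR,M}^+$ for all $i$.

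For each $y$, the specialization of $t^h\delta_i$ lies in $t^hD_{\dR}(V_y)=\iota(t^hD_y)$.
By Lemma~\ref{lem:points} and Proposition~\ref{prop:growth}, we can apply Corollary~\ref{cor:interpolation} to the maps $M\to A_y^\ell$.
It shows that $t^h\delta_i\in\iota(H^{I_0}\hotimes M)$.
Applying the projection $(\Bt^{I_0}_A)^\ell\to V^{I_0}$, we find that $\delta_i$ comes from an element of
$$P=K\otimes_{K_0}V^{I_0}[u,1/t].$$
By symmetry, $\delta_i^*$ comes from an element of the dual module $K\otimes_{K_0}(V^*)^{I_0}[u,1/t]$.

Since \eqref{eq:injective} is injective and equivariant, these elements form an invariant dual basis of $P$ over $K\otimes_{K_0}\Bt^{I_0}_A[u,1/t]$.
Choosing a $K_0$-basis of $K$, we see that $V^{I_0}[u,1/t]$ is an equivariant direct summand of a finite sum of copies of $\Bt^{I_0}_A[u,1/t]$.
The map in Definition~\ref{def:st} is an isomorphism for such a sum, and hence for its summands.
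Thus $V$ is semistable.
\end{proof}

\begin{remark}
The field $K$ was enlarged only to obtain $(\ast)$.
So $V$ becomes semistable over an extension that depends only on $K$, on $A$, and on an upper bound for the rank of $V$.
\end{remark}

\begin{thebibliography}{RJRC22}

\bibitem[And02]{And02}
Y.~Andr\'e, \textit{Filtrations de type Hasse--Arf et monodromie $p$-adique}, Invent. Math. \textbf{148} (2002), 285--317.

\bibitem[Bel15]{Bel15}
R.~Bellovin, \textit{$p$-adic Hodge theory in rigid analytic families}, Algebra Number Theory \textbf{9} (2015), 371--433.

\bibitem[Ber02]{Ber02}
L.~Berger, \textit{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002), 219--284.

\bibitem[Ber08]{Ber08}
L.~Berger, \textit{Construction de $(\varphi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires}, Algebra Number Theory \textbf{2} (2008), 91--120.

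\bibitem[BC08]{BC08}
L.~Berger and P.~Colmez, \textit{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque \textbf{319} (2008), 303--337.

\bibitem[BGR84]{BGR84}
S.~Bosch, U.~G\"untzer and R.~Remmert, \textit{Non-Archimedean analysis}, Grundlehren Math. Wiss. \textbf{261}, Springer, 1984.

\bibitem[FF18]{FF18}
L.~Fargues and J.-M.~Fontaine, \textit{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[Fon94]{Fon94}
J.-M.~Fontaine, \textit{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem[Ked04]{Ked04}
K.~S.~Kedlaya, \textit{A $p$-adic local monodromy theorem}, Ann. of Math. \textbf{160} (2004), 93--184.

\bibitem[KL15]{KL15}
K.~S.~Kedlaya and R.~Liu, \textit{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).

\bibitem[Kis03]{Kis03}
M.~Kisin, \textit{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. \textbf{153} (2003), 373--454.

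\bibitem[Liu15]{Liu15}
R.~Liu, \textit{Semistable periods of finite slope families}, Algebra Number Theory \textbf{9} (2015), 435--458.

\bibitem[Meb02]{Meb02}
Z.~Mebkhout, \textit{Analogue $p$-adique du th\'eor\`eme de Turrittin et le th\'eor\`eme de la monodromie $p$-adique}, Invent. Math. \textbf{148} (2002), 319--351.

\bibitem[Mik24]{Mik24}
Y.~Mikami, \textit{$(\varphi,\Gamma)$-modules over relatively discrete algebras}, arXiv:2409.14145.

\bibitem[Mik26]{Mik26}
Y.~Mikami, \textit{The $p$-adic monodromy theorem over algebraic-affinoid algebras}, arXiv:2604.12280.

\bibitem[RJRC22]{RJRC22}
J.~Rodrigues Jacinto and J.~E.~Rodr\'{\i}guez Camargo, \textit{Solid locally analytic representations of $p$-adic Lie groups}, Represent. Theory \textbf{26} (2022), 962--1024.

\bibitem[Sch02]{Sch02}
P.~Schneider, \textit{Nonarchimedean functional analysis}, Springer Monogr. Math., Springer, 2002.

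\bibitem[Ser07]{Ser07}
J.-P.~Serre, \textit{Bounds for the orders of the finite subgroups of $G(k)$}, in: Group representation theory, EPFL Press, 2007, 405--450.

\bibitem[ST68]{ST68}
J.-P.~Serre and J.~Tate, \textit{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem[Tat67]{Tat67}
J.~Tate, \textit{$p$-divisible groups}, in: Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Ume14]{Ume14}
N.~Umezaki, \textit{A uniform bound for the order of monodromy}, arXiv:1402.5707.

\end{thebibliography}
\end{document}
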